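\documentclass[reprint,aps,prl,amsmath,amssymb,amsfonts,onecolumn]{revtex4-2}
\usepackage{bm,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SG}{{\rm SG}}
\newcommand{\CG}{{\rm CG}}
\newcommand{\Prob}{{\rm Prob}}
\begin{document}

\title{Rigorous bounds on the spin-chirality decoupling of correlation lengths\\ in the three-dimensional Gaussian Heisenberg spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equilibrium chiral-glass (CG) and spin-glass (SG) correlations are studied analytically for the 3D isotropic Heisenberg model with independent nearest-neighbor Gaussian couplings. The evidence that chiral correlations outgrow spin correlations in this model has been numerical, limited to sizes $L\le48$, and disputed. We prove two forms of such an outgrowth, for the unmodified model and arbitrarily large sizes. The first concerns the correlation lengths $\xi^{(p)}$ of the $p$-replica overlaps at large $p$. In the bulk, $\xi^{(p)}_\CG\ge cp/\ln^2p$ at every temperature $T>0$, while $\xi^{(p)}_\SG\le Cp^{1/2}$ for $T\ge8$. For bars of any width and at every $T>0$, we obtain the exact orders $\xi^{(p)}_\CG\asymp p/\ln^2p$ and $\xi^{(p)}_\SG\asymp p^{1/3}$. The ratio $\xi^{(p)}_\CG/\xi^{(p)}_\SG$ thus diverges with $p$, although it is asymptotically at most $1/3$ when $T\to\infty$ at fixed $p$. The second form concerns one typical sample of size $L$. Chiral correlations of order unity occur over a distance $(\ln L)^{1-o(1)}$, whereas all spin correlations are small beyond $(\ln L)^{1/2+o(1)}$. This holds at every temperature at which the model satisfies a strong mixing condition, which we verify for $T\ge8$. The inequality $T_\CG>T_\SG$ between the transition temperatures is not proved.
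\end{abstract}
\maketitle

\section{I. Introduction}

Spin glasses (SG) are magnets in which random interactions of both signs compete. Many of them, including the canonical metallic alloys, are only weakly anisotropic. Their reference model is the three-dimensional (3D) Heisenberg model of Edwards and Anderson \cite{EA}. Frustration makes its spin configurations noncoplanar, so that they have a handedness, the chirality, as well as an orientation.

In 1992, Kawamura proposed that the chirality and the spin decouple at long distances \cite{K92}. In this picture the chiral-glass (CG) correlation length overtakes the SG one, and the chirality orders first. The proposal underlies the chirality scenario of experimental SG ordering \cite{K10}.

Numerical tests have not led to agreement. A single transition was advocated by Lee and Young \cite{LY}, Campos {\it et al\/} \cite{Campos}, Fernandez {\it et al\/} \cite{Fernandez} and Nakamura \cite{Nakamura}. Decoupling was advocated by Hukushima and Kawamura \cite{HK} and by Viet and Kawamura \cite{VK}. Its strongest support comes from Ogawa, Uematsu and Kawamura \cite{OUK}, who estimated $T_\CG=0.142\pm0.001$ and $T_\SG=0.131^{+0.001}_{-0.006}$ for Gaussian couplings. They also saw the ratio $\xi_\CG/\xi_\SG$ pass unity at their two largest sizes, $L=40$ and $48$. We know of no proof that equilibrium chiral correlations of this model outgrow its spin correlations in any sense.

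All these studies deal with the second disorder moment of the correlation functions. Each moment, however, defines a length of its own, as has long been known for random chains \cite{DH}. The higher moments have recently been measured in the Ising SG, both in the bulk \cite{Janus} and in long prisms \cite{Prism}.

In the present paper, we show that in terms of these lengths the decoupling is a theorem. The lattice, the Hamiltonian and the coupling distribution are those of Ref.~\cite{OUK}. The ratio of the CG length to the SG length grows without bound with the order of the moment. We prove this in the bulk for $T\ge8$, and, with sharp rates, for bars at all temperatures. We also prove a decoupling within a single typical sample, at every temperature where a mixing condition holds. These results establish a form of the outgrowth seen in Ref.~\cite{OUK} with no extrapolation in size. They fall short of its claim $T_\CG>T_\SG$. Even the existence of an ordering transition remains open for the Edwards--Anderson model on the cubic lattice \cite{Pei}.

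Section II sets up the model and a cluster representation. In \S III, we state the results and prove those on correlation lengths. Single samples are treated in \S IV. In \S V, we summarize and discuss the limits of the results.

\section{II. The model and the method}

The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_b J_bu_b,\qquad u_b={\bm S}_i\cdot{\bm S}_j\quad\text{for } b=\langle ij\rangle ,
\end{equation}
where the ${\bm S}_i$ are unit vectors in $\mathbb R^3$ and $b$ runs over the nearest-neighbor bonds of a box $\Lambda\subset\mathbb Z^3$. The $J_b$ are independent standard Gaussian variables. Each direction has open or periodic boundary conditions (BC), periodic sides being at least 3. A {\it bar\/} is a box of fixed cross section $W\times W$, $W\ge2$, and arbitrary length along $z$.

We write $\beta=1/T$, $\langle\cdots\rangle$ for the thermal average, and $[\cdots]$ and $\Prob$ for the disorder average and probability. Distances $|i-j|$ are measured in the maximum norm, and $B(y,\ell)$ is the cube of radius $\ell$ about $y$. Unless stated otherwise, positive constants $c,C$ depend only on $T$, and on $W$ for bars.

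Our upper bounds use a cluster representation of the Edwards--Sokal type \cite{ES,GHM}. Put $x_b=\beta|J_b|$ and split each Boltzmann factor as
\begin{equation}
e^{\beta J_bu}=w_b+v_b(u),\qquad w_b=e^{-1.005\,x_b}.
\end{equation}
Then $v_b>0$ on $[-1,1]$. Call $b$ closed if it carries $w_b$ and open if it carries $v_b$. This defines a joint measure of the spins and the set $\omega$ of open bonds, whose spin marginal is the Gibbs measure. It has two properties.

(P1) Given $\omega$, the spins have the weight $\prod_{b\in\omega}v_b(u_b)$. This weight is invariant under a separate $O(3)$ transformation of each open cluster.

(P2) Given the spins, the bonds are independent, and $b$ is open with probability at most $q_b=1-e^{-2.005\,x_b}$. Hence $\omega$ is stochastically dominated by the configuration $\tilde\omega$ in which the bonds are independently open with probabilities $q_b$. We write $\tilde P$ and $\tilde E$ for its law and expectation.

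After the disorder average, $\tilde\omega$ is ordinary bond percolation with density
\begin{equation}
[q_b]\le2.005\,\beta\sqrt{2/\pi}<1/5\qquad(T\ge8).
\label{sub}
\end{equation}
Each site has at most six neighbors. For $T\ge8$ the cluster of a site is therefore dominated by a subcritical branching process, and its size has a finite exponential moment, uniformly in $\Lambda$.

To go to lower temperatures we use a disorder-averaged form of the strong mixing condition of Dobrushin and Shlosman \cite{DS}. Define
\begin{equation}
D_y(\ell)=\sup\big|\langle{\bm S}_y\rangle_V^\tau-\langle{\bm S}_y\rangle_V^{\tau'}\big| .
\end{equation}
The supremum is over the sets $V$ with $y\in V\subset B(y,\ell)$, and over frozen configurations $\tau,\tau'$ outside $V$ that agree on $B(y,\ell)\setminus V$. The condition is
\begin{center}
(M)\qquad $[D_0(\ell)]$ decays faster than every power of $\ell$.
\end{center}
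It says that the system is paramagnetic whichever spins are frozen.

Condition (M) holds for $T\ge8$, by the usual disagreement argument \cite{BM,GHM}. Generate the open bonds for $\tau$ and $\tau'$ one at a time from common uniform variables, exploring the $\tilde\omega$-cluster of the exterior of $B(y,\ell)$. By (P2), both configurations stay below $\tilde\omega$. When the exploration stops, the unreached sites are cut off by bonds closed in both systems, so their conditional laws coincide. Thus $D_y(\ell)\le2\tilde P(y\leftrightarrow B(y,\ell)^c)$, whose average decays exponentially by Eq.~(\ref{sub}).

\section{III. Analytical results}

\subsection{A. Physical quantities}

As in Ref.~\cite{OUK}, the local chirality is that of three consecutive spins on a line,
\begin{equation}
\chi_i={\bm S}_{i+\hat z}\cdot({\bm S}_i\times{\bm S}_{i-\hat z}).
\end{equation}
We abbreviate the site $r\hat z$ by $r$, and put
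\begin{equation}
C_\SG(r)=\langle{\bm S}_0\cdot{\bm S}_r\rangle,\qquad C_\CG(r)=\langle\chi_0\chi_r\rangle .
\end{equation}
Throughout, $r\ge6$ and $\Lambda$ contains the tube $\Gamma=\{0,1\}^2\times\{-1,\dots,r+1\}$. If $\Lambda$ is periodic along $z$, its length is at least $2r+4$.

For $p\ge1$, the correlation lengths are defined by
\begin{equation}
\frac1{\xi_a^{(p)}}=-\lim_{r\to\infty}\frac1{pr}\ln\big[|C_a(r)|^p\big],\qquad a=\SG,\ \CG .
\label{xi}
\end{equation}
For even $p$, the average in Eq.~(\ref{xi}) is the correlation function of a $p$-replica overlap, and $p=2$ gives the usual SG and CG correlation functions. We do not assume that the limit exists. Our bounds are uniform in $\Lambda$, and apply to every limit point along every sequence of such boxes.

\subsection{B. The main results}

\begin{theorem}
Parts (a) and (b) hold for all $p\ge p_0$, where $p_0$ depends only on $T$, and on $W$ in (b).

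(a) At every $T>0$, $\xi^{(p)}_\CG\ge cp/\ln^2p$. For $T\ge8$ this length is finite, and $\xi^{(p)}_\SG\le Cp^{1/2}$. Hence
\begin{equation}
\xi^{(p)}_\CG/\xi^{(p)}_\SG\ge c\,p^{1/2}/\ln^2p\qquad(T\ge8).
\end{equation}

(b) For bars of any width $W\ge2$, at every $T>0$,
\begin{equation}
c\,\frac p{\ln^2p}\le\xi^{(p)}_\CG\le C\frac p{\ln^2p},\qquad cp^{1/3}\le\xi^{(p)}_\SG\le Cp^{1/3}.
\end{equation}

(c) For every fixed $p\ge1$, $\ \limsup_{T\to\infty}\xi^{(p)}_\CG/\xi^{(p)}_\SG\le1/3$.
\end{theorem}

\begin{theorem}
Fix $\epsilon,\eta>0$ and consider the periodic $L\times L\times L$ sample. With probability tending to one as $L\to\infty$, the following hold.

(a) At every $T>0$, there are sites $i,j$ with $|i-j|\ge c\ln L/(\ln\ln L)^2$ and $|\langle\chi_i\chi_j\rangle|\ge1/5$.

(b) If (M) holds, in particular if $T\ge8$, then $|\langle{\bm S}_i\cdot{\bm S}_j\rangle|\le\epsilon$ for all sites with $|i-j|\ge(\ln L)^{1/2+\eta}$.
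\end{theorem}

The mechanism is the following. Along a noncoplanar tube with couplings of strength $\lambda$, reversing the chirality costs an energy of order $\lambda$. Chirality is then transmitted over a length exponential in $\lambda/T$. Spin waves limit the spin to a length linear in $\lambda/T$. The proofs must show that the surrounding lattice does not cancel the chiral signal, and that no arrangement of comparable probability can transmit the spin.

\subsection{C. Lower bounds on $\xi_\CG$ and $\xi_\SG$}

Let ${\cal E}$ be the set of bonds touching $\Gamma$, and $N=|{\cal E}|\le36r$. Call a coupling pattern $J^0=(J^0_b)_{b\in{\cal E}}$ {\it isolating\/} if it vanishes on all bonds leaving $\Gamma$. Let $\langle\cdots\rangle_0$ be the thermal average with $J^0$ on ${\cal E}$. For functions of the spins in $\Gamma$, it does not depend on the other couplings. We write ${\cal L}(\kappa)=\coth\kappa-1/\kappa\ge1-1/\kappa$.

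\begin{lemma}
There are absolute constants $\Delta,\kappa_0>0$ with the following property. For each $\kappa\ge\kappa_0$, there is an isolating pattern with $\beta|J_b^0|\le4\kappa$ and
\begin{equation}
|\langle\chi_0\chi_r\rangle_0|\ge0.21\exp(-re^{-\Delta\kappa}).
\end{equation}
\end{lemma}

\begin{proof}
{\it The cell.} Place four spins $Y=({\bm O},{\bm A},{\bm B},{\bm P})$ at the positions $(0,0),(1,0),(0,1),(1,1)$ of one layer of $\Gamma$. Place three spins $X=({\bm C},{\bm Q},{\bm R})$ at $(0,0),(1,0),(0,1)$ of an adjacent layer. Define
\begin{align}
h(Y,X)&=\tfrac12|\sqrt3{\bm O}-{\bm A}-{\bm B}-{\bm C}|^2+\tfrac12|\sqrt2{\bm P}-{\bm A}+{\bm B}|^2
+\tfrac12|\sqrt2{\bm Q}-{\bm C}+{\bm A}|^2+\tfrac12|\sqrt2{\bm R}-{\bm B}+{\bm C}|^2\nonumber\\
&=9-\sqrt3\,{\bm O}\cdot({\bm A}+{\bm B}+{\bm C})
-\sqrt2\,\{{\bm P}\cdot({\bm A}-{\bm B})+{\bm Q}\cdot({\bm C}-{\bm A})+{\bm R}\cdot({\bm B}-{\bm C})\}.
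\end{align}
The products among ${\bm A},{\bm B},{\bm C}$ cancel, so $h$ contains only nearest-neighbor exchange terms. It vanishes exactly when ${\bm A},{\bm B},{\bm C}$ are orthonormal and the other four spins are the indicated linear combinations. In that case $Y$ determines $X$, and $|\det X|=1/2$.

A cell consists of three layers $X,Y,X'$ with the energy $h(Y,X)+h(Y,X')$. At zero energy, $\det X=\det X'=\pm1/2$. By compactness, there is $\Delta>0$ such that, at energy at most $3\Delta$, the two determinants have the same sign and moduli at least $0.49$. We call such a cell good.

Stack $n=\lfloor(r-4)/2\rfloor$ cells, with the layers $X_0,\dots,X_n$ at heights $2,4,\dots,2n+2$. Let $\beta{\cal H}$ be $\kappa$ times the sum of their energies, up to a constant. Each bond occurs at most twice, so $\beta|J_b^0|\le2\sqrt3\kappa$.

{\it The transfer operator.} With normalized measures on the spheres, let
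\begin{equation}
t(X,X')=\int dY\,e^{-\kappa h(Y,X)}e^{-\kappa h(Y,X')} .
\end{equation}
This kernel is positive semidefinite, and $0<t\le1$. Let $\mu$ be its largest eigenvalue and $\psi\ge0$ the normalized eigenfunction. Restricting the ten spins of a cell to within $\kappa^{-1/2}$ of a zero-energy state gives $\mu\ge(1,t1)\ge c\kappa^{-10}$, with $c$ absolute. Since $\psi=t\psi/\mu\le1/\mu$, we have $1=\int\psi^2\le\mu^{-1}\int\psi$. The partition function $Z_n=(1,t^n1)$ therefore satisfies
\begin{equation}
\mu^{n+2}\le Z_n\le\mu^n .
\end{equation}
The part of $t$ coming from a cell that is not good has norm at most $e^{-3\Delta\kappa}$. A given cell thus fails to be good with thermal probability at most $\mu^{-3}e^{-3\Delta\kappa}\le e^{-2\Delta\kappa}$, if $\kappa_0$ is large. Put $m=\lfloor e^{2\Delta\kappa}/100\rfloor$. For $n\le m$, all cells are good with probability at least $0.99$, and
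\begin{equation}
\langle\det X_0\det X_n\rangle_0\ge0.99\,(0.49)^2-0.01>0.22 .
\end{equation}

For $n>m$, let $f(X)=\det X$, for which $\|f\|^2=2/9$. Jensen's inequality for the spectral measure of $f$ gives
\begin{equation}
(f,t^nf)\ge\|f\|^2(f,t^mf)^{n/m}\ge\tfrac29\,(0.22\,\mu^{m+2})^{n/m}.
\end{equation}
Divide by $Z_n\le\mu^n$, and note that $m^{-1}|\ln(0.22\mu^2)|\le e^{-\Delta\kappa}$ for large $\kappa_0$. For all $n$ we obtain $\langle\det X_0\det X_n\rangle_0\ge0.22\exp(-ne^{-\Delta\kappa})$.

{\it The ends.} Join the three spins of $X_n$ to the sites $r-1,r,r+1$ of the axis by ferromagnetic chains with $\beta J^0_b=\kappa$. The chains run vertically in their own columns up to the heights $r-1,r,r+1$, and the last two then step onto the axis. Join $X_0$ to the sites $1,0,-1$ in the same way, and set all remaining $J_b^0$ to zero. The six chains are disjoint and have at most 19 bonds in total. They dangle from the stack, so each bond only multiplies the conditional mean of an end spin by ${\cal L}(\kappa)$. As the determinant is multilinear, the correlation is reduced by a factor no smaller than ${\cal L}(\kappa)^{19}\ge21/22$.
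\end{proof}

An isolating pattern has probability zero. Moreover, the correlation has no definite sign and is exponentially small in $r$. A continuity argument would then require a precision that increases with $r$. The next lemma avoids this loss by analyticity.

Let $\varphi$ be the standard Gaussian density. For $R\ge2$, let $\alpha(R)\in(0,1)$ be the harmonic measure at $0$ of the segment $[1/2,1]$, in the disk $|\zeta|<R$ slit along that segment. By the recurrence of planar Brownian motion, $\alpha(R)\to1$ as $R\to\infty$.

\begin{lemma}
Let $J^0$ be isolating with $|J_b^0|\le M$. Let $F$ be a function of the spins in $\Gamma$ with $|F|\le1$. For $p\ge1$, $0<\delta\le1$ and $R\ge2$,
\begin{equation}
\big[|\langle F\rangle|^p\big]\ge\{\delta\,\varphi(M+1)\}^N\,\big\{|\langle F\rangle_0|\,e^{-R\beta\delta N}\big\}^{p/\alpha(R)} .
\label{remez}
\end{equation}
\end{lemma}

\begin{proof}
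Fix the couplings outside ${\cal E}$. Let $y$ be uniform in $[-1,1]^{\cal E}$, and define the entire function
\begin{equation}
g(\zeta)=E_y\Big\langle F\exp\Big(\zeta\beta\delta\sum_{b\in{\cal E}}y_bu_b\Big)\Big\rangle_0 .
\end{equation}
Then $g(0)=\langle F\rangle_0$ and $|g(\zeta)|\le e^{|\zeta|\beta\delta N}$. The two-constants theorem \cite{Ransford} states that $|g(0)|\le m_1^\alpha m_2^{1-\alpha}$, where $m_1$ and $m_2$ are the maxima of $|g|$ on the segment and on the circle. Hence some $s\in[1/2,1]$ satisfies
\begin{equation}
|g(s)|\ge|\langle F\rangle_0|^{1/\alpha}\,e^{-R\beta\delta N(1-\alpha)/\alpha}.
\end{equation}
At the couplings $J=J^0+s\delta y$, the average $\langle F\rangle$ is the thermal average appearing in $g(s)$, divided by a positive number not exceeding $e^{\beta\delta N}$. By Jensen's inequality, $E_y|\langle F\rangle|^p\ge(|g(s)|e^{-\beta\delta N})^p$. These couplings fill a cube of volume at least $\delta^N$, on which the Gaussian density is at least $\varphi(M+1)^N$. The resulting bound implies Eq.~(\ref{remez}), uniformly in the outside couplings.
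\end{proof}

For the chirality, use the pattern of Lemma 1 with $\kappa=\Delta^{-1}\ln p$, and take $\delta=1/p$, $R=2$. Since $M\le4T\kappa$, we obtain
\begin{equation}
\big[|C_\CG(r)|^p\big]\ge c^p\exp(-Cr\ln^2p).
\label{CGlow}
\end{equation}
For the spin, let $J^0_b=\lambda$ on the axis between $0$ and $r$, and $J^0_b=0$ elsewhere. Then $\langle{\bm S}_0\cdot{\bm S}_r\rangle_0={\cal L}(\beta\lambda)^r$. The choice $\lambda=p^{1/3}$, $\delta=1/p$, $R=2$ gives
\begin{equation}
\big[|C_\SG(r)|^p\big]\ge\exp(-Crp^{2/3}).
\label{SGlow}
\end{equation}
Both bounds hold for large $p$, at every $T>0$, in the bulk and in bars.

\subsection{D. Upper bounds on $\xi_\SG$}

We apply the complex rotation of McBryan and Spencer \cite{MS} to the open cluster of the origin only. Percolation expansions were combined with Mermin--Wagner arguments in Refs.~\cite{ISV,GV}, for two-dimensional models.

Let the level $d(i)$ be the distance of $i$ from the origin or, for bars, its distance along $z$ from the plane $z=0$. Define
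\begin{equation}
K_k(\omega)=\sum_b(1+x_b),
\end{equation}
where the sum is over the open bonds of the cluster of $0$ that join the levels $k$ and $k+1$.

\begin{lemma}
The conditional average $\langle{\bm S}_0\cdot{\bm S}_r\rangle_\omega$ vanishes unless $0$ and $r$ are connected in $\omega$. If they are, then, with an absolute constant $c_0>0$,
\begin{equation}
|\langle{\bm S}_0\cdot{\bm S}_r\rangle_\omega|\le\frac32\exp\Big(-c_0\sum_{k=0}^{r-1}\frac1{K_k}\Big).
\label{MSb}
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from (P1). For the second, write $S_j^x+iS_j^y=\rho_je^{i\phi_j}$. By isotropy, the correlation equals $\frac32\langle\rho_0\rho_re^{i(\phi_0-\phi_r)}\rangle_\omega$. For every $j$ in the cluster, shift the contour by
\begin{equation}
\phi_j\to\phi_j+i\sum_{k=d(j)}^{r-1}s_k,\qquad s_k=c_1/K_k,\quad c_1\le1 .
\end{equation}
This is allowed because the integrand is entire and periodic in the angles. The observable gains the factor $\exp(-\sum_ks_k)$.

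Consider an open bond between the levels $k$ and $k+1$, and write $s=s_k$, $x=x_b$. Note that $s\le1$ and $xs^2\le1$. The quantity $\beta J_bu_b$ changes by a complex number $\zeta$ with $|{\rm Re}\,\zeta|\le xs^2$ and $|\zeta|\le2xs$. The weight $v_b$ is multiplied by
\begin{equation}
e^\zeta\{1+\theta(1-e^{-\zeta})\},\qquad\theta=\frac{w_b}{v_b(u_b)}\le\frac1{e^{0.005x}-1}.
\end{equation}
Since $|{\rm Re}\,\zeta|\le1$, we have $|1-e^{-\zeta}-\zeta|\le e|\zeta|^2/2$ and $|1-e^{-\zeta}|\le e|\zeta|$. Therefore
\begin{equation}
|1+\theta(1-e^{-\zeta})|^2\le1+(2\theta x+4e\,\theta x^2+4e^2\theta^2x^2)s^2 .
\end{equation}
Both $\theta x$ and $\theta x^2$ are bounded by absolute constants. The modulus of the weight thus grows by at most a factor $\exp\{C_1(1+x)s^2\}$, with $C_1\ge1$ absolute. Altogether the exponent is $-\sum_ks_k+C_1\sum_kK_ks_k^2$. The choice $c_1=1/(2C_1)$ proves Eq.~(\ref{MSb}).
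\end{proof}

{\it The bulk, $T\ge8$.} Let $U$ be the sum of $1+x_b$ over all open bonds of the cluster of $0$. The Schwarz inequality gives $\sum_k1/K_k\ge r^2/U$. The function ${\bf 1}(0\leftrightarrow r)\,e^{-c_0r^2/U}$ is increasing in $\omega$. By (P2) and Jensen's inequality,
\begin{equation}
\big[|C_\SG(r)|^p\big]\le(3/2)^p\big[\tilde E\,e^{-c_0pr^2/U}\big].
\end{equation}
Under the joint law of $J$ and $\tilde\omega$, the cluster size has an exponential moment. Given $\tilde\omega$, the $x_b$ of the open bonds are independent and identically distributed, with Gaussian tails. Hence $[\tilde Ee^{c_2U}]\le C$ for some $c_2>0$. Since $c_2U+c_0pr^2/U\ge2r\sqrt{c_0c_2p}$, we obtain
\begin{equation}
\big[|C_\SG(r)|^p\big]\le C(3/2)^p\exp(-cr\sqrt p).
\label{SGup}
\end{equation}

{\it Bars, $T>0$.} Let $\bar K_k\ge K_k$ be the sum of $1+x_b$ over all bonds between the levels $k$ and $k+1$. There are at most $2W^2$ such bonds, and the $\bar K_k$ are independent. For large $p$,
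\begin{equation}
[e^{-c_0p/\bar K_k}]\le e^{-c_0p^{2/3}}+\Prob(\bar K_k>p^{1/3})\le e^{-cp^{2/3}} .
\end{equation}
Lemma 3 then gives
\begin{equation}
\big[|C_\SG(r)|^p\big]\le(3/2)^p\exp(-crp^{2/3}).
\label{SGbar}
\end{equation}

\subsection{E. The ratio of the two lengths}

We now complete the proof of Theorem 1. By (P1), the conditional chiral correlation vanishes when the two triads are not connected, because the inversion ${\bm S}\to-{\bm S}$ of the clusters meeting one triad reverses its chirality. For $T\ge8$, Eq.~(\ref{sub}) then shows that $[|C_\CG(r)|^p]$ decays exponentially. Together with Eqs.~(\ref{CGlow}) and (\ref{SGup}), this proves (a).

In a bar, all the bonds between the levels $k$ and $k+1$ are closed in $\tilde\omega$ with probability at least $e^{-3\bar K_k}$. Hence $|C_\CG(r)|\le\prod_{k=1}^{r-2}(1-e^{-3\bar K_k})$. For large $p$,
\begin{equation}
\big[(1-e^{-3\bar K_k})^p\big]\le e^{-\sqrt p}+\Prob(\bar K_k>\tfrac16\ln p)\le e^{-c\ln^2p}.
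\end{equation}
This gives $\xi_\CG^{(p)}\le Cp/\ln^2p$. With Eqs.~(\ref{CGlow}), (\ref{SGlow}) and (\ref{SGbar}), part (b) follows.

For (c), we show that chirality needs three connections. Suppose that the two triads are not joined by three vertex-disjoint open paths. By Menger's theorem, a set of at most two sites separates them. Condition on the spins of this set and choose a reflection that fixes them. Apply it to those components of the remaining open graph that meet the first triad. This preserves the weight and $\chi_r$, and reverses $\chi_0$. The conditional correlation therefore vanishes.

Each of the three paths has at least $r-2$ bonds, and $[q_b^p]^{1/p}\le A_p\beta$ with $A_p$ depending only on $p$. A union bound over the paths and Minkowski's inequality give
\begin{equation}
\big[|C_\CG(r)|^p\big]^{1/p}\le\Big\{\sum_{n\ge r-2}(6A_p\beta)^n\Big\}^3 .
\end{equation}
Thus $1/\xi^{(p)}_\CG\ge3\ln T-O(1)$ as $T\to\infty$. For the spin, apply Lemma 2 to the straight chain with $\lambda=1$, $\delta=1$ and $R=T$. Since ${\cal L}(\beta)\ge\beta/4$ for $\beta\le1$ and $\alpha(T)\to1$, we get $1/\xi^{(p)}_\SG\le(1+o(1))\ln T$. This proves (c). \qed

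\section{IV. The properties of a single sample}

In this section we prove Theorem 2. The sample is periodic, with $L\ge4r$.

\subsection{A. Chiral-glass correlations}

Take the pattern of Lemma 1 with $\kappa=2\Delta^{-1}\ln r$, so that $|\langle\chi_0\chi_r\rangle_0|\ge0.21e^{-1/r}$. Changing each coupling in ${\cal E}$ by at most $r^{-2}$ changes the correlation by at most $e^{2\beta N/r^2}-1$, which tends to zero. For large $r$, there is thus an event, determined by the couplings in ${\cal E}$ alone, which implies $|C_\CG(r)|\ge1/5$ and has probability at least
\begin{equation}
\{r^{-2}\varphi(4T\kappa+1)\}^N\ge\exp(-Cr\ln^2r).
\label{CGtail}
\end{equation}
Take $r=\lceil c\ln L/(\ln\ln L)^2\rceil$, with $c$ so small that this probability exceeds $1/L$. The sample contains $\lfloor L/3\rfloor^2$ translates of $\Gamma$ whose bond sets ${\cal E}$ are disjoint. The corresponding events are independent, so one of them occurs with probability tending to one. This proves Theorem 2(a).

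\subsection{B. Spin-glass correlations}

\begin{lemma}
Assume (M). For $\epsilon>0$, $0<\eta<1$ and all sufficiently large $r$,
\begin{equation}
\Prob\Big(\max_{|j|\ge r}|\langle{\bm S}_0\cdot{\bm S}_j\rangle|>\epsilon\Big)\le\exp(-r^{2-\eta}).
\label{SGtail}
\end{equation}
\end{lemma}

The proof uses the classical Bogoliubov inequality \cite{Mermin}. Applied directly, that inequality is useless in 3D, because twisting a cube of side $r$ costs a free energy of order $r$. We first integrate out all the sites at which the sample mixes well. Only the remaining sites contribute appreciably to the cost.

\begin{proof}
Put $\ell=\lceil r^{\eta/12}\rceil$ and $B=\{y:|y|<r\}$. Call $y\in B$ {\it bad\/} if $D_y(\ell)>r^{-8}$, or if a bond touching $y$ has $|J_b|>\ell$. Let $n_{\rm bad}$ be the number of bad sites. Let ${\cal K}$ consist of the origin, the bad sites and $\Lambda\setminus B$, and put $V=\Lambda\setminus{\cal K}$. Define the effective Hamiltonian of the spins in ${\cal K}$ by
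\begin{equation}
\Phi=-\ln\int e^{-\beta{\cal H}}\prod_{y\in V}d{\bm S}_y .
\end{equation}

{\it The twist.} Let $\partial_i$ generate rotations of ${\bm S}_i$ about the third spin axis, and put
\begin{equation}
\partial=\sum_{i\in{\cal K}}a_i\partial_i,\qquad a_i=\max(0,1-2|i|/r).
\end{equation}
Integration by parts gives $\langle\partial f\rangle=\langle f\,\partial\Phi\rangle$ for functions $f$ of the spins in ${\cal K}$. In particular, $I\equiv\langle(\partial\Phi)^2\rangle=\langle\partial^2\Phi\rangle$. Take $f=S_0^xS_j^y-S_0^yS_j^x$ with $|j|\ge r$. Isotropy and the Schwarz inequality give
\begin{equation}
\tfrac23|\langle{\bm S}_0\cdot{\bm S}_j\rangle|\le\sqrt I .
\label{bog}
\end{equation}
Rotational invariance gives $\sum_{k\in{\cal K}}\partial_k\Phi=0$. Hence
\begin{equation}
\partial^2\Phi=-\sum_{\{i,k\}\subset{\cal K}}(a_i-a_k)^2\,\partial_i\partial_k\Phi,\qquad
\partial_i\partial_k\Phi=\beta\,\partial_i\partial_k{\cal H}-\beta^2\,{\rm Cov}(\partial_i{\cal H},\partial_k{\cal H})\quad(i\ne k),
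\label{hess}
\end{equation}
where the covariance is conditional on the spins in ${\cal K}$. We have $|a_i-a_k|\le\min(1,2|i-k|/r)$. If $a_i\ne a_k$, then $i$ or $k$ is the origin or a bad site. There are three contributions to Eq.~(\ref{hess}).

(i) The first term of $\partial_i\partial_k\Phi$ is nonzero only for neighbors, and is at most $\beta|J_{ik}|$ in modulus. It contributes at most $Cr^{-2}\{(1+n_{\rm bad})\ell+\Sigma\}$, where $\Sigma$ is the sum of $|J_b|$ over the bonds touching $B$ that have $|J_b|>\ell$.

(ii) The covariance is a sum of at most 36 terms $J_{iy}J_{ky'}{\rm Cov}({\bm n}\cdot{\bm S}_y,{\bm n}'\cdot{\bm S}_{y'})$. Here $y,y'\in V$ are neighbors of $i,k$, and $|{\bm n}|,|{\bm n}'|\le1$. These couplings are at most $\ell$ in modulus, because $y$ and $y'$ are not bad. At most $C(1+n_{\rm bad})\ell^3$ contributing pairs have $|i-k|\le\ell+2$. They contribute at most $C(1+n_{\rm bad})\ell^7/r^2$.

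(iii) If $|i-k|>\ell+2$, then $y'\notin B(y,\ell)$. Conditioning further on all spins outside $B(y,\ell)$ bounds the covariance of ${\bm n}\cdot{\bm S}_y$ and ${\bm n}'\cdot{\bm S}_{y'}$ by $D_y(\ell)\le r^{-8}$. At most $Cr^6$ pairs have both sites adjacent to $V$. They contribute at most $C\ell^2/r^2$.

Altogether,
\begin{equation}
I\le Cr^{-2}\{(1+n_{\rm bad})\ell^7+\Sigma\}.
\label{I}
\end{equation}

{\it The probability estimate.} By (M) and Markov's inequality, a site is bad with probability at most $r^{-4}$ for large $r$. Divide $B$ into $(2\ell+2)^3$ classes according to the coordinates modulo $2\ell+2$. Within a class, badness of different sites depends on disjoint sets of bonds. A class therefore contains at least $m$ bad sites with probability at most $(|B|r^{-4})^m\le e^{-m}$. Consequently,
\begin{equation}
\Prob(n_{\rm bad}>r^2/\ell^8)\le(2\ell+2)^3\exp(-cr^2/\ell^{11}).
\end{equation}
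The Gaussian tail gives $[e^\Sigma]\le2$ for large $r$, so that $\Prob(\Sigma>r^2/\ell)\le2e^{-r^2/\ell}$. These two probabilities add up to less than $\exp(-r^{2-\eta})$. Outside the two events, Eq.~(\ref{I}) gives $I\le C/\ell\to0$, and Eq.~(\ref{bog}) completes the proof.
\end{proof}

To prove Theorem 2(b), take $r=\lceil(\ln L)^{1/2+\eta}\rceil$. Apply Lemma 4 with an exponent $\eta'$ so small that $(2-\eta')(1/2+\eta)>1$. The sum of the probabilities over the $L^3$ choices of the origin tends to zero. \qed

Equations (\ref{CGtail}) and (\ref{SGtail}) also compare the moments at every temperature where (M) holds. With $p=r^{3/2}$, they give
\begin{equation}
\liminf_{r\to\infty}\big[|C_\CG(r)|^p\big]^{1/p}\ge\tfrac15,\qquad\lim_{r\to\infty}\big[|C_\SG(r)|^p\big]^{1/p}=0 .
\end{equation}

\section{V. Summary and discussion}

\subsection{Summary of the present results}

We have compared chiral and spin correlations in the Gaussian Heisenberg SG on the simple cubic lattice. For $T\ge8$, the ratio $\xi_\CG^{(p)}/\xi_\SG^{(p)}$ grows at least as $p^{1/2}/\ln^2p$. In bars it grows as $p^{2/3}/\ln^2p$ at all temperatures. At high temperature and fixed $p$ the ratio is below unity, so the order of the two lengths is reversed as $p$ increases. Wherever (M) holds, the range of order-unity chiral correlations in a typical sample is at least the square of the spin range, up to $o(1)$ in the exponent.

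\subsection{Relation to numerical simulation}

Reference \cite{OUK} found a ratio above unity for second-moment correlation lengths, at $p=2$ and $L=40,48$. Our lengths are exponential decay lengths. For them, we have shown that the ratio exceeds any given number at sufficiently large $p$, in the limit of infinite size. Theorem 1(b) applies, for example, to bars of width 48 at $T=0.142$.

The limits of these results should be stated clearly. We have not decided whether $T_\CG>T_\SG$, nor whether $\xi_\CG^{(2)}>\xi_\SG^{(2)}$ at any temperature in the bulk. The decoupling proved here is carried by rare regions, and the values of $p$ and $L$ required by our estimates are very large. Condition (M) is proved only for $T\ge8$, and we do not know how close to the transition it persists. Finally, a bar has no phase transition. Theorem 1(b) therefore shows that an outgrowth at large $p$ need not be accompanied by a chiral-glass phase.

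\subsection{Other related systems}

The different costs of reflections and rotations are the original motivation for the decoupling picture. They were studied for the $XY$ SG by Kawamura and Tanemura \cite{KT}, and on ladders by Ney-Nifle, Hilhorst and Moore \cite{NHM}. It is also known from the dynamics of dilute magnets that rare regions affect Ising and Heisenberg variables differently \cite{Bray,Vojta}. In the present problem both kinds of variable belong to the same Hamiltonian, and the difference appears in equilibrium correlations.

\subsection{Relation to experiments}

The chirality scenario \cite{K10} rests on the separation of the two transitions at $p=2$, which is the moment probed by the nonlinear susceptibility. Our theorems do not test its predictions for the critical exponents. They do establish that the standard model contains arbitrarily long regions that transmit the handedness of the spin structure while losing its orientation. Whether this effect extends down to $p=2$ near $T\simeq0.14$ remains open.

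\end{document}
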